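# Slow Stochastic Switching in the Adiabatic Limit without Chaos of Fast Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold networks with one slow element and many fast elements have been observed to switch stochastically among adiabatic kinetic branches when the fast elements are chaotic and the timescale ratio exceeds a critical value. We prove that neither condition is necessary. For any gain and all large network sizes, there is an open set of couplings for which the switching continues forever at every sufficiently small timescale ratio, although all the visited branches are limit cycles. The transition probabilities, conditioned on the entire past, can be made arbitrarily close to those of any prescribed finite Markov chain. The proof gives a criterion for such switching, and its approximate probabilities, in terms of the frozen fast dynamics.

---

Many natural systems keep one mode of fast activity for a long time and then jump to another. Neural rhythms and gene expression states are familiar examples, and the order in which the modes appear often looks random [1]. In the absence of noise, one would like to know which part of the dynamics supplies this randomness, and whether it survives when the timescales are pulled far apart.

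The usual starting point is a system

$$dy/dt=F(x,y),\qquad \epsilon\,dx/dt=G(x,y) \tag{1}$$

with small $\epsilon$. One freezes $y$, finds the attractors of $x$, and averages the slow equation over each. For a single slow variable, Aoki and Kaneko [2] called the resulting curves adiabatic kinetic branches. Their simulations showed stochastic switching among the branches, which they traced to collective chaos of the fast elements. It occurred only above a threshold $\epsilon_c>0$, was interrupted by periodic windows, and was sometimes transient. Jaquette et al. [3] found irregular slow cycles near a crisis of a fast chaotic attractor, in a parameter range that shrinks to zero with $\epsilon$. Sales, Yanchuk and Kurths [4] observed chaotic switching with regular fast dynamics and six slow variables, and asked for a proof in some slow–fast system.

Several related phenomena are understood theoretically. Horseshoes occur near special transitions of bursting models [5], and strange attractors occur in relaxation oscillators with two slow variables [6]. Hyperbolic fast chaos causes transitions between attractors of the averaged equation, on times exponentially long in $1/\epsilon$ [7]. The outcome of a single slow passage across a separatrix [8] or through a saddle-node [9] can depend sensitively on a fast phase. None of these results gives an unending random choice among branches for all small $\epsilon$.

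In this Letter, we prove that such switching occurs robustly in the network of Ref. [2], with $\epsilon_c=0$ and with prescribed statistics. A limit-cycle branch carries the phase of its oscillation through the fold at which it ends. This phase selects the next branch, and the jump stretches it so that the following selection is again unpredictable. The preservation of phase at a saddle-node is a classical idea [10], which has been used to obtain hyperbolic and Lorenz-type attractors [11] and to study slow–fast bursting [12]. We also use the variation estimate of Lasota and Yorke [13], densities carried on curves [14], and the embedding of flows in neural networks [15]. The main work is to obtain estimates that are uniform in $\epsilon$ and cover orbits arbitrarily close to the basin boundaries.

The network is

$$\begin{aligned}\frac{dy}{dt}&=\tanh\Big[\frac{\beta}{\sqrt N}\Big(\sum_{j=1}^{N-1}J_{0j}x_j+J_{00}y\Big)\Big]-y,\\ \epsilon\frac{dx_i}{dt}&=\tanh\Big[\frac{\beta}{\sqrt N}\Big(\sum_{j=1}^{N-1}J_{ij}x_j+J_{i0}y\Big)\Big]-x_i ,\end{aligned}\tag{2}$$

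with $|J_{ij}|\le1$.

**Theorem 1.** *Let $\beta,\delta>0$, and let $P$ be an $M\times M$ stochastic matrix with positive entries, $M$ even. For every sufficiently large $N$ there are a nonempty open set $\mathcal J\subset(-1,1)^{N\times N}$, a number $\epsilon_0>0$, and a smooth probability density of initial conditions, such that the following holds for all $J\in\mathcal J$ and all $0<\epsilon<\epsilon_0$.*

*(i) There are $2M$ branches $1^\pm,\dots,M^\pm$ of stable limit cycles. On $a^+$ the slow variable rises to an endpoint $y_a$, and on $a^-$ it falls to $-y_a$. The $y_a$ are distinct.*

*(ii) Almost every orbit visits an infinite sequence of branches $a_0^+,a_1^-,a_2^+,\dots$. For every $n$ and every history,*

$$\big|\,\mathrm{Prob}(a_{n+1}=b\mid a_0,\dots,a_n)-P_{a_nb}\,\big|\le\delta . \tag{3}$$

*(iii) These orbits stay in a region in which every recurrent motion of the frozen fast dynamics is a fixed point or a cycle.*

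Zero entries of $P$ are covered by approximation, and odd $M$ by splitting one state in two. Since $\mathcal J$ is open, it has positive probability when the $J_{ij}$ are drawn uniformly from $[-1,1]$, as in Ref. [2].

We first derive a general criterion for Eq. (1) with smooth $F,G$, $x\in\mathbb R^2$ and $y\in\mathbb R$. Let $\tau=t/\epsilon$. The frozen system is $dx/d\tau=G(x,y)$ with $y$ fixed. We assume that it has a finite set of branches with the following properties.

(A) Branch $a$ is a family of cycles over a closed $y$ interval with an endpoint $y_a$. The cycles are hyperbolic and stable for $y\ne y_a$, and end in a nondegenerate fold of cycles at $y_a$. The drift per turn, $\Delta_a(y)=\oint F\,d\tau$, never vanishes and points toward $y_a$.

(B) At $y=y_a$, let $C_a$ be a closed transversal curve whose points tend to the fold cycle in backward time. Stable separatrices of hyperbolic saddles cut $C_a$ into finitely many open arcs, at least two. Each arc is attracted to a cycle in the interior of one branch of the set.

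(C) Each of these saddles remains hyperbolic from $y_a$ to some $y^*\neq y_a$. On this segment of saddles, $F$ points toward $y^*$ and has only a simple zero, at $y^*$. Throughout the segment, each unstable separatrix tends to a cycle in the interior of the branch that attracts the adjacent arc.

Two quantities govern the switching. To define them, take a section $\Sigma_a$ transversal to branch $a$, with coordinates $(r,y)$. Let the fold lie at $r=0$, with orbits leaving toward $r>0$. The frozen return map at $y_a$ is $r\mapsto r+p_0(r)$, where $p_0\asymp r^2$. For a point of $C_a$, let $r_n$ be its $n$th backward crossing of $\Sigma_a$. Crossings are always numbered continuously along a curve. The *phase* $\theta$ on $C_a$ is defined by

$$d\theta=\lim_{n\to\infty}dr_n/p_0(r_n).$$

It gives $C_a$ total length one, and we write $|I|$ for the length of an arc $I$.

Suppose that $I$ leads to branch $b$. Let $Y_n^-(\theta)$ be $\int F\,d\tau$ along the frozen orbit from $r_n$ to $C_a$. Let $Y_n^+(\theta)$ be the same integral from $C_a$ to the $n$th crossing of $\Sigma_b$. The *shear* $k$ on $I$ is defined by

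$$U_a=\Delta_a(y_a)+\lim_n\frac{dY_n^-}{d\theta},\qquad k=\frac{U_a+\lim_n dY_n^+/d\theta}{\Delta_b(y_a)} . \tag{4}$$

These limits exist in $C^1$, locally in $\theta$. Indeed, successive forms $dr_n/p_0(r_n)$ have ratio $1+p_0(r_n)\times$(a smooth function of $r_n$), and the sum $\sum_{j>n}p_0(r_j)=r_n$ telescopes. Hence the first two $\theta$ derivatives of $r_n$, and of $Y_n^--Y_{n-1}^-$, are $O(p_0(r_n))$. The backward limits are therefore reached with error $O(r_n)$. The forward limit converges exponentially.

If $k$ has no zero, let $W_I$ be the total variation of $1/k$ on $I$, and set

$$\omega=\max_I W_I/|I| .$$

We shall see that $|k|\to\infty$ at the ends of each arc. If $|k|$ has a single local minimum $k_{\min}$ on $I$, then $W_I=2/k_{\min}$.

**Theorem 2.** *Assume (A)–(C), that $k$ has no zero, and that $\omega\le1/6$. Consider initial densities with a given $C^1$ bound, supported in a sufficiently small ball about an interior point of a branch. There are $\epsilon_0>0$ and a $C^{12}$ neighborhood of $(G,F)$ with the following property. For every pair in this neighborhood and every $0<\epsilon<\epsilon_0$, almost every orbit passes through an infinite sequence of (slightly displaced) arcs $I_1,I_2,\dots$, and*

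$$\Big|\frac{\mathrm{Prob}(I_{n+1}=I\mid I_1,\dots,I_n)}{|I|}-1\Big|\le2\omega \tag{5}$$

*for every $n\geq0$ and every arc $I$ of the current branch.*

In the proof, $o(1)$ denotes a quantity that vanishes uniformly as both $\epsilon$ and the perturbation of $(G,F)$ tend to zero. The letters $c,C$ denote positive constants. The functions $\theta,U_a,k$ belong to the unperturbed pair. The drift $\Delta_b(y)$ and the position $r_*(y)$ of the stable cycle on $\Sigma_b$ belong to the perturbed pair.

We follow curves of initial conditions. On $\Sigma_b$, progress along the branch is measured in turns by

$$\alpha=\Lambda_b(y)/\epsilon,\qquad d\Lambda_b/dy=1/\Delta_b(y),$$

and a dot denotes $d/d\alpha$. Fix a compact $y$ interval in the interior of the branch that contains a neighborhood of all starting and landing values. A *$\delta$-entry curve* is a graph $r(\alpha)$ with $y$ in this interval and

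$$|r-r_*(y)|,\ |\dot r|,\ |\ddot r|\le\delta .$$

An *exit curve* is a graph $y(\theta)$ in $C_b\times\mathbb R$, with $\theta$ lifted to the real line, such that

$$|y-y_b|+\|\epsilon^{-1}dy/d\theta-U_b\|_{C^1}\le\sigma . \tag{6}$$

Here $\sigma=o(1)$ is supplied by the next lemma. An exit curve may wind around $C_b$ many times.

**Lemma 1.** *There are $\delta_1,C>0$ and $\sigma=o(1)$ such that, for $\delta\le\delta_1$, the flow carries each $\delta$-entry curve onto an exit curve, and $\|\dot\theta-1\|_{C^1}\le C\delta+o(1)$.*

*Proof.* Put the fold at $(r,y)=(0,0)$ and orient $y$ so that $\Delta_b>0$. The return map of the full system on $\Sigma_b$ is $z\mapsto\tilde z=z+V(z)$, where $V=(p,\epsilon q)$, $q\ge c$ and $1+p_r\ge c$. A tilde marks values after one step. Taylor's formula gives

$$V+DV\,V=\tilde V+(E_1,\epsilon E_2),$$

where $E_i=O(|V|^2)$ and $DE_i=O(|V|)$.

Write the tangent to the iterated curve as $\dot z=AV+B(1,0)$. Then

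$$\tilde A=A\Big(1+\frac{E_2}{\tilde q}\Big)+B\frac{q_r}{\tilde q},\qquad \tilde B=A\Big(E_1-\frac{\tilde pE_2}{\tilde q}\Big)+B\Big(1+p_r-\frac{\tilde pq_r}{\tilde q}\Big).$$

Use the pointwise notation $\|B\|=|B|+|\dot B|$. Differentiating these relations, we obtain

$$\begin{aligned}\|\tilde A-A\|&\le C(|V|^2+\|B\|),\\ \|\tilde B\|&\le\big(1+p_r+C|V|+C|B|\big)\|B\|+C|V|^2,\end{aligned}\tag{7}$$

as long as $\|A\|\le3$ and $\|B\|\le1$. The estimates below maintain these bounds. Initially $A=\Delta_b/q$ and $B=\dot r-Ap$, so $\|A-1\|+\|B\|\le C(\delta+\epsilon)$.

Away from the fold, $1+p_r$ is bounded by a constant less than one. For small $\delta_1$ and some $\lambda<1$, after $n$ steps,

$$|r-r_*|+|V|\le C(\delta\lambda^n+\epsilon),\qquad\|B\|\le C(\delta+\epsilon)\lambda^n+C\epsilon^2 .$$

Summing (7) over $O(1/\epsilon)$ steps gives $\|A-1\|\le C(\delta+\epsilon)$. The terms in $\lambda^n$ become negligible while the orbit is still a fixed distance from the fold.

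Now fix a small $\rho>0$. The same estimates continue up to $y=-\rho^2$, with constants depending on $\rho$. Thus $V=O(\epsilon)$ and $\|B\|=O(\epsilon^2)$ there, and $A$ changes by a further $O(\epsilon)$. We also have

$$\tilde p=(1+p_r)p+\epsilon qp_y+O(|V|^2). \tag{8}$$

This is a contraction with slowly varying coefficients, so $p=-\epsilon qp_y/p_r+O(\epsilon^2)$. At $y=-\rho^2$, nondegeneracy of the fold gives $p_y\ge c$ and $0<-p_r\le C\rho$. Hence $p\ge\epsilon$.

In the box $|r|\le C\rho$, $|y|\le\rho^2$, we use constants independent of $\rho$. If $p\ge\epsilon$, then $|V|\le Cp$, and (8) gives

$$\tilde p\ge(1+p_r-Cp)p+c\epsilon\ge\epsilon .$$

Thus $r$ increases at every step, and $\sum p\le C\rho$ over the whole passage. By (7), the ratio $\zeta=\|B\|/p$ obeys

$$\tilde\zeta\le(1+Cp)\zeta+Cp$$

while $\zeta\le1$. It starts at $o(1)$, so $\zeta\le C\rho$ throughout. The total change of $A$, in the norm $\|\cdot\|$, is at most $C\rho^2$.

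The orbit reaches $r\ge\rho/4$ with $y=o(1)$. Indeed, for any small fixed $s>0$, it follows $r_*<0$ until $y=-s$. If it reaches $y=s$, then $p\ge cs$, and it leaves the box within a bounded number of steps.

Finally, choose $n$ so that $r_n(\theta)\in(\rho/4,\rho)$ over one period. The flight from there to $C_b$ takes bounded time. The corresponding map, and its $y$ increment divided by $\epsilon$, are therefore $C^2$-close to their frozen values. Since $\dot r=Ap+B$ and $\dot y=\epsilon qA$ on $\Sigma_b$, we obtain on $C_b$

$$\dot\theta=A[1+O(\rho)]+o(1),\qquad \frac1\epsilon\frac{dy}{d\theta}=\frac{qA}{\dot\theta}+\frac{dY_n^-}{d\theta}+o(1)=U_b+O(\rho)+o(1),$$

both in $C^1$. As $\rho$ is arbitrary, the lemma follows. ∎

The branch thus transmits the phase almost rigidly, and the stretching takes place during the jump. Orbits near a basin boundary can follow a saddle for an arbitrarily long time. They are rare, but they must be controlled in order to exclude an eventual capture by a periodic orbit.

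**Lemma 2.** *Let $k$ have no zero and fix $\delta>0$. For small $\epsilon$ and small perturbations, the stable manifolds of the saddle segments cut each exit curve at points within $o(1)$ of the ends of the arcs. Each piece belonging to an arc $I$ is carried diffeomorphically onto a $\delta$-entry curve of the next branch. The function $w=|d\theta/d\alpha|$, extended by zero outside the piece, has total variation at most $W_I+\delta$.*

*Proof.* We stop the orbits at the $n$th crossing of $\Sigma_b$. On a compact part of $I$ the flight time is bounded, so (6) gives

$$\frac{d\alpha}{d\theta}=\frac{U_a+dY_n^+/d\theta}{\Delta_b(y_a)}+o(1)\quad\text{in }C^1. \tag{9}$$

For large $n$ this is close to $k$. Moreover, $r-r_*$ and its first two $\theta$ derivatives are $O(\lambda^n)+o(1)$, which gives the entry conditions on this part.

Near an end $\theta_*$ of the arc, we use Fenichel's stable and unstable manifolds of the saddle segment, and their invariant fibrations [16]. Straighten these manifolds to $u=0$ and $v=0$, and rescale time so that $du/d\tau=u$. Let $y^s(v,y)$ and $y^u(u,y)$ be the base points of the fibers of the rescaled flow, and put $\eta=y^s+y^u-y=y+O(\epsilon)$. The equation for $\eta$ is closed on both manifolds, so

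$$\frac{du}{d\tau}=u,\qquad\frac{dv}{d\tau}=-\nu v,\qquad\frac{d\eta}{d\tau}=\epsilon\,[\,g(\eta)+uv\psi\,]. \tag{10}$$

The functions $\nu,\psi$ of $(u,v,\eta)$ are uniformly $C^2$, and $g$ is uniformly $C^3$. We have $\nu\ge\nu_0$ for some $\nu_0\in(0,1/2]$. At $\epsilon=0$, $g$ is $F$ at the saddle divided by the unstable eigenvalue. By (C), the flow $\Phi$ of $g$ keeps $\eta$ near the segment for all positive times.

Scale the neighborhood to $|u|,|v|\le1$. The curve enters at $v=1$, where $u$ is a $C^2$ local coordinate equivalent to $\theta$. Write $|u|=e^{-T}$ at entry, so that $T$ is the passage time. By (6), the entry value $\eta_0=y_a+o(1)$ has first and second $T$ derivatives $O(\epsilon e^{-T})$. We claim that the exit values $v_1,\eta_1$ satisfy

$$|\partial_T^jv_1|+\epsilon^{-1}\big|\partial_T^j[\eta_1-\Phi_{\epsilon T}(\eta_0)]\big|\le Ce^{-\nu_0T/2},\quad j=0,1,2. \tag{11}$$

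To see this, substitute $u=\pm e^{\tau-T}$ in (10) and use the variables $(\ln v,\eta/\sqrt\epsilon)$. Their Jacobian matrix is $O(v+\sqrt\epsilon)$, and $v\le e^{-\nu_0\tau}$. The other first and second derivatives of the right-hand side are bounded. Gronwall's inequality then bounds the first and second $(\tau,T)$ derivatives of these variables by $C(1+T)^3e^{C\sqrt\epsilon T}$. This proves the claim for $v_1$.

For $\eta_1$, variation of constants gives

$$\eta_1-\Phi_{\epsilon T}(\eta_0)=\epsilon\int_0^T D\Phi_{\epsilon(T-\tau)}(\eta)\,uv\psi\,d\tau .$$

We have $\int_0^T|uv|\,d\tau\le2e^{-\nu_0T}$, and $|uv|\le e^{-\nu_0T}$ at $\tau=T$. Two $T$ derivatives cost only a polynomial in $T$ times $e^{C\sqrt\epsilon T}$. This proves (11).

Put $g_T=g(\Phi_{\epsilon T}(\eta_0))$. Then $|g_T|\ge ce^{-C\epsilon T}$ and $D\Phi_{\epsilon T}(\eta_0)=g_T/g(\eta_0)$. Consequently,

$$\partial_T\eta_1=\epsilon g_T[1+O(e^{-\nu_0T/4})],\qquad\partial_T^2\eta_1=O(\epsilon g_T),$$

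and both derivatives of $v_1$ are $O(|g_T|^3e^{-\nu_0T/4})$.

After leaving the saddle, the orbit follows an unstable separatrix to branch $b$. At the $n$th crossing,

$$\alpha=\Lambda_b(\eta_1)/\epsilon+\chi_n(v_1,\eta_1),$$

where $\chi_n$ is bounded in $C^2$ for fixed $n$. Its first two $v_1$ derivatives are at most $C+o(1)$, with $C$ independent of $n$, because frozen orbits approach the cycle exponentially. Its $\eta_1$ derivatives enter only with a factor $\epsilon$. For all large $T$, therefore,

$$\partial_T\alpha=\frac{g_T}{\Delta_b(\eta_1)}\big[1+O(e^{-\nu_0T/4})+o(1)\big],\qquad\partial_T^2\alpha=O(g_T), \tag{12}$$

with constants independent of $n$.

Since $\partial_T\theta$ and $\partial_T^2\theta$ are $O(e^{-T})$, it follows that

$$w+|\partial_Tw|\le Ce^{-T}/|g_T|\le Ce^{-T/2}.$$

The end zone $T\ge T_0$ thus contributes at most $Ce^{-T_0/2}$ to the variation of $w$.

Equation (12) also shows that $\dot v_1$ and $\ddot v_1$ are bounded. On $\Sigma_b$, regard $r-r_*$ as a function of $v_1$ and the landing value $y$. This function and its first two $v_1$ derivatives are $O(\lambda^n)+o(1)$, while $\dot y,\ddot y=O(\epsilon)$. The entry conditions therefore hold in the end zone too.

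Taking the frozen limit in (12), and then $n\to\infty$, gives

$$(\theta-\theta_*)\,\Delta_bk\to-g(y_a),\qquad \Delta_b\,dk/d\theta=O(|\theta-\theta_*|^{-2}) \tag{13}$$

as $\theta\to\theta_*$. This step uses only (A)–(C). Hence $W_I$ is finite and $1/k$ vanishes at both ends of $I$. Restricting $1/|k|$ to a subinterval, and extending it by zero, then cannot increase its variation. Choose $T_0$ large, next $n$ large, and last $\epsilon$ and the perturbation small. Equation (9) and the end-zone bounds give the lemma. ∎

*Proof of Theorem 2.* Consider a family of exit curves on one branch, each carrying a density $f(\theta)\geq0$ extended by zero. Let $m$ be the mass and $s$ the total variation, both summed or integrated over the family.

The periodization $\sum_lf(\theta+l)$ differs from $\int f$ by at most $\tfrac12\mathrm{Var}f$. The mass $m_I$ that selects arc $I$ therefore satisfies

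$$\big|m_I-|I|m\big|\le\tfrac12|I|s+o(1)(m+s). \tag{14}$$

The pieces of one curve that belong to $I$ lie in disjoint intervals $Q$ of unit length. After the jump, the density of such a piece with respect to $\alpha$ is $fw$. We have

$$\mathrm{Var}(fw)\le\sup w\;\mathrm{Var}_Qf+\sup\nolimits_Qf\;\mathrm{Var}\,w,$$

where $\sup w\le\frac12\mathrm{Var}\,w$ and $\sup_Qf\le\int_Qf+\mathrm{Var}_Qf$. Sum over the pieces and apply Lemmas 2 and 1. The image is a family of exit curves on the next branch, with mass $m_I$ and variation

$$s_I\le(1+C\delta)(W_I+\delta)\big(m+\tfrac32s\big)+C\delta\,m_I . \tag{15}$$

Suppose that $s\le3\omega m$, so that $s\le m/2$. Equations (14) and (15) give

$$s_I/m_I\le\tfrac73\,\omega+O(\delta)+o(1)\le3\omega$$

for small $\delta$. The condition $s\le3\omega m$ is thus inherited after conditioning on any choice of arc.

It also holds at the first exit. Carry the initial density to the section and decompose it along the entry curves $r-r_*(y)=\text{const}$. In the variable $\alpha$, the ratio of variation to mass is $O(\epsilon)$. Lemma 1 adds only $O(\delta)$ to this ratio.

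By induction, the condition holds after every history, and (14) gives (5). The cut points form a countable subset of each initial curve, and all other orbits switch forever. ∎

We next construct an example with prescribed probabilities. Because Eq. (2) is invariant under $(x,y)\mapsto(-x,-y)$, we make $G$ and $F$ odd.

**Lemma 3.** *For $P$ as in Theorem 1, there are smooth odd pairs $(G,F)$ satisfying (A)–(C), with $k\neq0$ and arbitrarily small $\omega$, in which $a^\pm$ leads to $b^\mp$ through an arc of length $P_{ab}$.*

*Proof.* Choose distinct $y_1,\dots,y_M\in(0.4,0.6)$ and disjoint closed discs $D_a^\pm$ of radius $\sqrt{5/2}$, with $D_a^-=-D_a^+$. In polar coordinates on $D_a^+$, for $|y|\le0.7$, set

$$d\varphi/d\tau=1,\qquad dR/d\tau=R\,[(R^2-2)^2+y-y_a].$$

Define the field on $D_a^-$ by symmetry. The stable cycle $R^2=2-\sqrt{y_a-y}$ ends in a nondegenerate fold at $y_a$, and $\partial D_a^+$ serves as the transversal curve in (B). For $y\le-0.3$, every orbit entering $D_a^+$ tends to this cycle. Likewise, for $y\ge0.3$, every orbit entering $D_b^-$ tends to the cycle $b^-$.

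To connect the discs, use the model flow

$$dR/d\tau=2-R,\qquad d\varphi/d\tau=\sin M\varphi,\qquad1\le R\le3 .$$

It has $M$ saddles alternating with $M$ sinks. The stable separatrices cut the inner circle into $M$ arcs, one for each sink. Remove a small disc with transversal boundary about each sink. Embed the remaining region in the plane so that the inner circle becomes $\partial D_a^+$, the holes become the $D_b^-$, and the other discs are avoided.

Join this field to the fields in the discs by convex combinations in thin collars, which preserves transversality. Insert an isotopy of the circle in the collar of $D_a^+$ to make the phase lengths of the arcs equal to $P_{ab}$. Use this portrait for $|y-y_a|\le2d$, with $d$ so small that transversality persists and these intervals are disjoint. Use its mirror image near $-y_a$, and extend to a smooth odd $G$.

Let $F=F_0+\kappa F_1$, with both terms smooth and odd. Take $F_1=\pm a$ on $D_a^\pm$ and $F_1=0$ near the saddles. Take $F_0=0$ on the discs, and

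$$F_0=y_a+(-1)^jd-y$$

near the $j$th saddle of the portrait at $y_a$. Then (A)–(C) hold for every $\kappa>0$.

The product $\Delta_bk$ is linear in $F$. Applying (13) for two values of $\kappa$ therefore shows that (13) holds uniformly for $0\le\kappa\le1$. At $\kappa=0$ this product is to be read as $dY/d\theta$, where $Y(\theta)=\int_0^\infty F_0\,d\tau$.

Since $M$ is even, the two saddles bounding an arc have opposite drifts. Thus $Y$ tends to $+\infty$ at one end and to $-\infty$ at the other, with nonzero derivative near both. Some function with nowhere vanishing derivative agrees with $Y$ near the ends. We make $Y$ equal to this function by changing $F_0$ in a flow box across the arc, outside the discs, and in its mirror image.

Let $\ell$ be the distance to the ends of the arc. For small $\kappa$ we now have $|\Delta_bk|\ge c/\ell$ and $|\Delta_b\,dk/d\theta|\le C/\ell^2$. Hence $1/(\Delta_bk)$ has uniformly bounded variation. Since $|\Delta_b|=2\pi b\kappa$, we obtain $\omega=O(\kappa)$. ∎

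It remains to realize this example by collective variables of many fast elements.

*Proof of Theorem 1.* Take the pair of Lemma 3 with $\omega\le\min(1/6,\delta/2)$, and call its planar variable $\xi$. Let $\Omega$ be the product of $|y|\le0.7$ and a large disc containing the construction. We may take $G$ to point outward on the boundary of this disc.

Multiplying $F$ or $G$ by a positive constant changes neither $\theta$ nor $k$. We can thus assume that $|y+F|<1$ on $\Omega$ and that $DG$ is as small as we wish. Put $Z=\operatorname{artanh}(y+F)$.

The functions $\tanh h(\xi,y)$, with $h$ a linear form, span a dense subspace of the odd functions in $C^{14}(\Omega)$. Indeed, differentiating $\tanh(sh)$ at $s=0$ shows that their closed span contains every odd power of $h$, and hence every odd polynomial. Choose linear forms $h_l$, vectors $c_l\in\mathbb R^2$ and numbers $e_l$, for $l=1,\dots,L$, such that

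$$\sum_lc_l\tanh h_l\approx\xi+G,\qquad\sum_le_l\tanh h_l\approx Z+G\cdot\nabla_\xi Z .$$

Consider the network

$$\frac{dx_l}{d\tau}=\tanh h_l(\xi,y)-x_l,\qquad\frac{dy}{d\tau}=\epsilon\Big(\tanh\sum_le_lx_l-y\Big),\qquad\xi=\sum_lc_lx_l . \tag{16}$$

For frozen $y$, the variable $\xi$ obeys a closed planar equation close to $d\xi/d\tau=G$, whose backward orbits stay in the disc. The graph

$$x_l=\int_0^\infty e^{-s}\tanh h_l(\xi(-s),y)\,ds$$

is invariant and attracts at rate one. It is $C^{14}$ because $DG$ is small. On this graph $\sum e_lx_l$ is $C^{12}$-close to $Z$, since

$$\int_0^\infty e^{-s}(Z+G\cdot\nabla_\xi Z)(\xi(-s),y)\,ds=Z(\xi,y)$$

along the flow of $G$. The reduced pair on the graph is therefore as close to $(G,F)$ in $C^{12}$ as we wish.

To meet the bound $|J_{ij}|<1$ at the given $\beta$, divide the fast elements into $L+2$ groups, each of size at least $N/(2L+4)$. Replace $x_l$ in the inputs of (16) by the mean of group $l$. These couplings require only $J_{ij}=O(N^{-1/2})$.

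The remaining two groups amplify the weak input from $y$. The first has $J_{i0}=1/2$ and relaxes to $\tanh(\gamma y)$, where $\gamma=\beta/(2\sqrt N)$. The second receives $\mu/\gamma$ times the mean of the first. This requires $|J_{ij}|\le4\mu(L+2)/\beta^2$, which is less than one for small $\mu$. The mean of the second group, divided by $\mu$, relaxes to

$$\mu^{-1}\tanh\big(\mu\gamma^{-1}\tanh\gamma y\big)=y+O(\mu^2+\gamma^2)\quad\text{in }C^{14}.$$

Feed this signal to the first $L$ groups in place of $y$, and set all other couplings to zero. Fix $\mu$ small and then take $N$ large. The two relay groups, and the differences within each group, relax at rate one. We obtain a network (2) whose frozen dynamics has an attracting graph with the properties above.

We now use Fenichel's persistence theorem [16]. It applies to a compact $C^{14}$ invariant manifold on whose boundary the flow points outward, and whose normal contraction rate is sufficiently large compared with all tangential rates. Under small perturbations, such a manifold persists as a $C^{13}$-close manifold, and a neighborhood is foliated, in a $C^2$ manner, by fibers of orbits that converge exponentially to orbits on it. As usual, the drift is modified near $|y|=0.7$ to point outward. Our orbits never go there.

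For all nearby $J$ and all small $\epsilon$, the motion on the perturbed graph has the form (1), with a pair in the neighborhood of Theorem 2. This pair depends on $\epsilon$, which is harmless because Theorem 2 is uniform over the neighborhood. Take a smooth initial density concentrated near a point of branch $1^+$. Its projection along the fibers is uniformly bounded in $C^1$, and each orbit has the itinerary of its projection. Theorem 2 now gives (ii), and the persistence of the branches gives (i). A recurrent frozen motion near the graph must lie on it, where the flow is planar. The Poincaré–Bendixson theorem gives (iii). ∎

These estimates also settle the dependence on $\epsilon$ for the networks in $\mathcal J$. The number of turns on a branch, of order $1/\epsilon$, shifts the exit phase. The bounds (14) and (15) are insensitive to such a shift, so the whole interval $(0,\epsilon_0)$ is free of periodic windows. More precisely, if $\delta<\min P_{ab}$, then (3) and the conditional Borel–Cantelli lemma show that almost every itinerary contains every finite word infinitely often. By the strong law for martingales, all limit points of the empirical transition frequencies lie within $\delta$ of $P$. The Shannon entropy of $n$ successive labels grows linearly in $n$. For $P_{ab}=1/M$, its rate is arbitrarily close to the maximum, $\ln M$.

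In summary, slow stochastic switching can persist down to the adiabatic limit, for all time and on an open set of couplings, without chaos of the fast elements. The randomness is visible in $y(t)$ at order one, since the labels are read from its turning points. The switching probabilities are the phase lengths of the basins seen from the end of a branch, with relative error at most $2\omega$. Two fast variables suffice in Theorem 2. This is the minimum, because with one the whole system is planar.

Theorem 1 is an existence result. We have not estimated the required $N$, $\epsilon_0$, or the probability of $\mathcal J$, and we do not claim that this mechanism operates in the particular samples of Ref. [2]. Theorem 2, on the other hand, is independent of the network model, and its hypotheses can be tested on the frozen equations alone. In applications, the two results mean that an irregular sequence of slow modes is not by itself evidence of noise or of fast chaos.

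---

[1] K. Kaneko and I. Tsuda, Chaos **13**, 926 (2003).

[2] H. Aoki and K. Kaneko, *Slow stochastic switching by collective chaos of fast elements*, arXiv:1305.0360.

[3] J. Jaquette, S. Kedia, E. Sander, and J. D. Touboul, *Reliability and robustness of oscillations in some slow-fast chaotic systems*, arXiv:2209.05638.

[4] M. R. Sales, S. Yanchuk, and J. Kurths, *Recurrent chaotic clustering and slow chaos in adaptive networks*, arXiv:2402.17646.

[5] D. Terman, SIAM J. Appl. Math. **51**, 1418 (1991).

[6] J. Guckenheimer, M. Wechselberger, and L.-S. Young, Nonlinearity **19**, 701 (2006).

[7] Y. Kifer, Mem. Amer. Math. Soc. **201**, no. 944 (2009).

[8] A. I. Neishtadt, Chaos **1**, 42 (1991).

[9] R. Breban, H. E. Nusse, and E. Ott, *Scaling properties of saddle-node bifurcations on fractal basin boundaries*, arXiv:nlin/0303059.

[10] S. Newhouse, J. Palis, and F. Takens, Publ. Math. IHÉS **57**, 5 (1983).

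[11] L. P. Shilnikov and D. V. Turaev, Comput. Math. Appl. **34**, 173 (1997); V. Afraimovich, S.-N. Chow, and W. Liu, J. Dynam. Differential Equations **7**, 375 (1995).

[12] A. Shilnikov, L. Shilnikov, and D. Turaev, Moscow Math. J. **5**, 269 (2005).

[13] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[14] D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004).

[15] K. Funahashi and Y. Nakamura, Neural Networks **6**, 801 (1993); S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000).

[16] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); **26**, 81 (1977); J. Differential Equations **31**, 53 (1979).
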